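\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\eps{\epsilon}
\def\zz{\mathbb{Z}_N}
\def\ee{\mathbb{E}}
\def\pp{\mathbb{P}}

\begin{document}

\title{Square differences and sumsets in random sets:\\ a proof by induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give short proofs of the two theorems of Hamel and {\L}aba on dense
subsets of sparse random sets: such a subset has a square difference, and
its sumset contains a long arithmetic progression. Both follow from one
first moment estimate, which is proved by deleting one element at a time.
\end{abstract}


\section{Introduction}\label{intro}

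The aim of this note is to show that two results on arithmetic structure in
sparse random sets can be proved by a short induction. The subject goes back
to Kohayakawa, {\L}uczak and R\"odl \cite{KLR}, who showed that Roth's
theorem remains true relative to a random set of density $CN^{-1/2}$. Hamel
and {\L}aba \cite{HL} then obtained relative versions of two other
theorems, using Fourier-analytic transference and restriction estimates.
Write $[N]=\{1,\dots,N\}$, and call $W\subset[N]$ {\em $p$-random} if it
contains each element independently with probability $p$.

\begin{theorem}\label{hl-theorem} \cite{HL}
Let $W$ be $p$-random, with $p\geq cN^{-\theta}$. With probability $1-o(1)$,
the following hold for all $A\subset W$ with $|A|\geq\alpha|W|$.

(i) If $\theta<1/110$ and $\alpha>0$ is fixed, then two elements of $A$
differ by a non-zero square.

(ii) If $\theta<1/140$, then $A+A$ contains a $k$-term arithmetic
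progression, provided that
\begin{equation}\label{hl-range}
\alpha\geq\frac{C_1\log\log N}{\sqrt{\log N}},\qquad
\log k\leq\frac{\alpha^2\log\log N}
{C_2\log\frac1\alpha\,(\log\log\log N+\log\frac1\alpha)}.
\end{equation}
\end{theorem}

In (ii) it is understood that $\alpha$ is bounded away from 1, as in the
proof in \cite{HL}, since the bound on $k$ is infinite at $\alpha=1$. The
results are formulated there in $\zz$, which we identify with $[N]$. Our
conclusions hold both in the integers and modulo $N$.

We begin with square differences. The case $p=1$ of (i) is the theorem of
S\'ark\"ozy \cite{Sa} and Furstenberg \cite{Fu}. Its qualitative form is the
only result from additive number theory that we need in order to prove the
following.

\begin{theorem}\label{squares}
For each $\alpha\in(0,1]$ there is a constant $C$ such that, if
$p\geq CN^{-1/2}$, then a $p$-random set $W\subset[N]$ has the following
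property with probability $1-o_\alpha(1)$:
\begin{quote}
whenever $A\subset W$ and $|A|\geq\alpha|W|$, two elements of $A$ differ by
a non-zero square.
\end{quote}
\end{theorem}

The same proof applies to higher powers (Section \ref{powers}). The exponent
$1/2$ is best possible and was first reached by Nguyen \cite{Ng}. It can
also be obtained from the general transference theorems \cite{CG,Sch} or
from the method of containers \cite{BMS,ST}.

Nguyen's proof is the shortest that we know of, and the closest to ours. It
starts from a supersaturated form of S\'ark\"ozy's theorem and counts the
sets of a given size with no square difference. The elements of such a set
are exposed in turn, and the steps are sorted into two types according to
how many new integers they exclude. One then bounds the number of steps of
one type and the number of choices at steps of the other, sums over the
possible patterns, and ends with an estimate of binomial coefficients. The
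Kleitman--Winston algorithm \cite{KW,Sam} gives a similar count by encoding
each set.

Our observation is that this enumeration can be avoided. Consider instead
the expected number of subsets of $W$, {\em of all sizes}, with no square
difference. This quantity obeys a two-term recurrence, and a direct
induction shows that it is at most $e^{2\eps pN}$ with $\eps$ small. A
single such set of size $4\eps pN$ would already have $2^{4\eps pN}$
subsets, so Markov's inequality finishes the proof. The idea of branching at
a vertex of large degree is that of Kleitman and Winston. The recurrence is
the usual one for the independence polynomial of a graph, and has often been
used for inductive bounds, for example in \cite{SSSZ}.

We turn to sumsets. For sets of positive density, long progressions in
$A+A$ were found by Bourgain \cite{Bo} and Green \cite{Gr}. Croot, Ruzsa
and Schoen \cite{CRS} gave an elementary argument producing progressions of
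length about $\log N/\log(2/\alpha)$ when $A$ has density $\alpha$. We
obtain this length relative to a random set.

\begin{theorem}\label{sumsets}
Fix $0<\theta<1/4$. Let $p\geq N^{-\theta}$ and $\alpha\in(0,1]$, and let
$k$ be a positive integer with
\begin{equation}\label{k-range}
k\leq\frac{1-4\theta}{55}\cdot\frac{\log N}{\log(2/\alpha)}.
\end{equation}
Then a $p$-random set $W\subset[N]$ has the following property with
probability $1-o_\theta(1)$:
\begin{quote}
whenever $A\subset W$ and $|A|\geq\alpha|W|$, the set $A+A$ contains an
arithmetic progression of $k$ terms, all distinct modulo $N$.
\end{quote}
\end{theorem}

Under (\ref{hl-range}) we have $k\leq(\log N)^{o(1)}$, while the right side
of (\ref{k-range}) is at least a constant times $\log N/\log\log N$. Hence
Theorem \ref{sumsets} contains Theorem \ref{hl-theorem}(ii). Its proof is
self-contained and uses no Fourier analysis or Bohr sets. The main step,
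which we have not seen elsewhere, is that the difference set of a dense
subset of a random set contains a dilate of the difference set of a dense
subset of an interval (Proposition \ref{model}). We do not reach the
exponent $1/2$ suggested for this problem in \cite{HL}.

Section \ref{prelim} fixes the notation. Theorem \ref{squares} is proved in
Sections \ref{varnavides} and \ref{proof-squares}, and extended to higher
powers in Section \ref{powers}. Section \ref{long} contains the proof of
Theorem \ref{sumsets}.


\section{Preliminaries}\label{prelim}

For a set $T$ of integers we write $qT=\{qt:\ t\in T\}$. If $S$ is a set of
positive integers, a set is {\em $S$-free} if no two of its elements differ
by an element of $S$. Throughout, $\delta,p\in(0,1]$ and $K$ is a positive
integer.

\begin{definition}
A set $T\subset[K]$ is {\em $\delta$-intersective} if every $T$-free subset
of $[K]$ has at most $\delta K$ elements.
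\end{definition}

In this language the classical theorem reads as follows.

\begin{theorem}\label{dense} \cite{Sa,Fu}
For every integer $m\geq2$ and every $\delta>0$ there is a $K$ such that the
set of $m$-th powers in $[K]$ is $\delta$-intersective.
\end{theorem}

A random set $W\subset[N]$ is {\em $p$-spread} if
$\pp(I\subset W)\leq p^{|I|}$ for all $I\subset[N]$. A $p$-random set is
$p$-spread, and by Chebyshev's inequality it also satisfies
\begin{equation}\label{size}
\pp(|W|<pN/2)\leq\frac{4}{pN}.
\end{equation}


\section{A Varnavides-type lemma}\label{varnavides}

We use the averaging over progressions introduced by Varnavides \cite{Va},
as do Hamel and {\L}aba. We only need to find one element that takes part in
many differences.

\begin{lemma}\label{degree}
Let $Q$ be a set of positive integers $q\leq N/K$, all congruent to $1$
modulo $K$. For each $q\in Q$ let $T_q\subset[K]$ be $\delta$-intersective,
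and put $S=\bigcup_{q\in Q}qT_q$. Then every $U\subset[N]$ with
$|U|>4\delta N$ has an element $v$ such that $|U\cap(v+S)|\geq|Q|/2$.
\end{lemma}

\begin{proof}
Let $U_q=\{u\in U:\ U\cap(u+qT_q)=\emptyset\}$. This set is $qT_q$-free, so
it has at most $\delta K$ elements in any progression of step $q$ and length
$K$. We can cover $[N]$ by $q\lceil N/(Kq)\rceil\leq2N/K$ such progressions,
whence $|U_q|\leq2\delta N<|U|/2$. By averaging, there is a $v\in U$ such
that $v+qT_q$ meets $U$ for at least half of all $q\in Q$. The sets $qT_q$
are pairwise disjoint, because the residue of $qt$ modulo $K$ determines
$t\in[K]$, and hence $q$.
\end{proof}


\section{Proof of Theorem \ref{squares}}\label{proof-squares}

The passage to random sets is contained in the next proposition.

\begin{proposition}\label{main}
Let $Q$ and $S$ be as in Lemma \ref{degree}, with
$|Q|\geq\delta^{-2}p^{-1}$, and let $W\subset[N]$ be $p$-spread. The
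probability that $W$ has an $S$-free subset of size at least $16\delta pN$
is at most $2^{-4\delta pN}$.
\end{proposition}

\begin{proof}
Put $\eps=4\delta$. For $U\subset[N]$ let $Z(U)=\sum_Ip^{|I|}$, where $I$
ranges over the $S$-free subsets of $U$, including the empty set. We show by
induction on $|U|$ that
\begin{equation}\label{induction}
Z(U)\leq e^{\eps p(N+|U|)}.
\end{equation}
If $|U|\leq\eps N$, then $Z(U)\leq(1+p)^{|U|}\leq e^{\eps pN}$. Otherwise
Lemma \ref{degree} gives $v\in U$ with $|U\cap(v+S)|\geq\eps^{-2}p^{-1}$. An
$S$-free set either omits $v$, or contains $v$ and avoids $v+S$. Therefore
\begin{align*}
Z(U)&\leq Z(U\setminus\{v\})+p\,Z\big(U\setminus(\{v\}\cup(v+S))\big)\\
&\leq e^{\eps p(N+|U|-1)}\big(1+pe^{-1/\eps}\big).
\end{align*}
Since $1+pe^{-1/\eps}\leq1+\eps p\leq e^{\eps p}$, this proves
(\ref{induction}).

Let $X$ be the number of $S$-free subsets of $W$. Then
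$\ee X\leq Z([N])\leq e^{2\eps pN}$. If one of these subsets has at least
$4\eps pN$ elements, then $X\geq2^{4\eps pN}$. By Markov's inequality, this
has probability at most $(e^2/16)^{\eps pN}\leq2^{-\eps pN}$.
\end{proof}

To deduce Theorem \ref{squares}, let $\delta=\alpha/32$, and take $K$ from
Theorem \ref{dense} with $m=2$. Let each $T_q$ be the set of squares in
$[K]$, and let
$$Q=\{r^2:\ 1\leq r\leq(N/K)^{1/2},\ r\equiv1\ ({\rm mod}\ K)\}.$$
Then $S$ consists of non-zero squares. For $N\geq K$ we have
$|Q|\geq N^{1/2}/(2K^2)$, so Proposition \ref{main} applies when
$p\geq2K^2\delta^{-2}N^{-1/2}$. Together with (\ref{size}), it shows that
with probability $1-o_\alpha(1)$ every $S$-free subset of $W$ has fewer than
$16\delta pN=\alpha pN/2\leq\alpha|W|$ elements. \qed


\section{Power differences}\label{powers}

Higher powers were also treated in \cite{HL}, for $p\geq N^{-\theta}$ with
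$\theta$ small, and in \cite{Ng} in the following optimal range.

\begin{theorem}
For each integer $m\geq2$ and each $\alpha\in(0,1]$ there is a constant $C$
such that, if $p\geq CN^{-1/m}$, then a $p$-random set $W\subset[N]$ has the
following property with probability $1-o_{m,\alpha}(1)$:
\begin{quote}
whenever $A\subset W$ and $|A|\geq\alpha|W|$, two elements of $A$ differ by
a non-zero $m$-th power.
\end{quote}
\end{theorem}

\begin{proof}
In the last paragraph of Section \ref{proof-squares}, take $K$ from Theorem
\ref{dense} for the exponent $m$. Let $T_q$ be the set of $m$-th powers in
$[K]$, and let $Q$ consist of the $r^m\leq N/K$ with $r\geq1$ and
$r\equiv1\pmod K$. Then $|Q|\geq N^{1/m}/(2K^2)$ for $N\geq K$, and the same
constant $C=2K^2\delta^{-2}$ works.
\end{proof}


\section{Long arithmetic progressions in sumsets}\label{long}

The failure probability in Proposition \ref{main} is small enough to allow a
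union bound over all choices of the sets $T_q$. (A similar union bound over
auxiliary difference graphs appears in Alon's count of sum-free sets
\cite{Al}.) This gives a dense model for difference sets.

\begin{proposition}\label{model}
Let $W\subset[N]$ be $p$-spread, and assume that $2K^2\leq\delta^3p^2N$.
With probability at least $1-2^{-3\delta pN}$, for every $A\subset W$ with
$|A|\geq16\delta pN$ there are a positive integer $q$ and a set
$B\subset[K]$ such that
$$|B|>\delta K,\qquad q(B-B)\subset A-A.$$
\end{proposition}

\begin{proof}
Let $R=\lceil\delta^{-2}p^{-1}\rceil\leq2\delta^{-2}p^{-1}$ and
$Q=\{1+jK:\ 0\leq j<R\}$. By assumption $K^2R\leq\delta pN$. Hence
$\max Q\leq N/K$, and there are at most $2^{KR}\leq2^{\delta pN}$ families
$(T_q)_{q\in Q}$ of subsets of $[K]$. With probability at least
$1-2^{-3\delta pN}$, Proposition \ref{main} therefore rules out an $S$-free
subset of $W$ of size at least $16\delta pN$, simultaneously for all
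families of $\delta$-intersective sets.

Assume this event, and given $A$, put
$T_q=\{t\in[K]:\ qt\notin A-A\}$. Since $A$ is $\bigcup_qqT_q$-free, some
$T_q$ is not $\delta$-intersective. Thus there is a $T_q$-free set
$B\subset[K]$ with $|B|>\delta K$. For every positive $t\in B-B$ we have
$qt\in A-A$, and the claim follows because $A-A$ is symmetric and contains
$0$.
\end{proof}

It remains to find a progression in $B-B$ and to pass from differences to
sums. For both steps we use pigeonhole arguments of the kind employed in
\cite{CRS}.

\begin{lemma}\label{pigeonhole}
If $K\geq(4/\delta)^k$ and $B\subset[K]$ has $|B|>\delta K$, then
$d,2d,\dots,kd\in B-B$ for some $d\geq1$.
\end{lemma}

\begin{proof}
The translates $B^k+j(1,2,\dots,k)$ of the Cartesian power $B^k$, for
integers $0\leq j\leq K/k$, lie in $[2K]^k$. Their sizes add up to more than
$(K/k)(\delta K)^k\geq(2K)^k$. So two of them intersect, and we take $d$ to
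be the difference of the two values of $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sumsets}]
Put $\delta=2^{-9}\alpha^2$ and $K=\lceil N^{(1-4\theta)/5}\rceil$. By
(\ref{k-range}),
$$(4/\delta)^k\leq(2/\alpha)^{11k}\leq K.$$
In particular $\delta\geq4/K$. Also $p^4N\geq N^{1-4\theta}\geq(K/2)^5$, so
that
\begin{equation}\label{parameters}
\delta^3p^4N\geq2K^2,\qquad\hbox{and hence}\qquad\delta p^2N\geq\sqrt N.
\end{equation}

For $x\in[2N]$ and $A\subset[N]$ define
$$A_x=\{y\in A:\ y<x/2,\ x-y\in A\}.$$
The pairs $\{y,x-y\}$ with $y<x/2$ are disjoint, so $W_x$ is $p^2$-spread.
By (\ref{parameters}), Proposition \ref{model} applies to $W_x$ with $p^2$
in place of $p$. Outside an event of probability
$2N\cdot2^{-3\sqrt N}+4/(pN)=o(1)$, its conclusion holds for every $x$, and
$|W|\geq pN/2$.

Now let $A\subset W$ with $|A|\geq\alpha|W|$. Then $|A|\geq\alpha pN/2$,
which is at least 2 for large $N$, and so
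$$\sum_{x\in[2N]}|A_x|=\binom{|A|}{2}\geq\frac{\alpha^2p^2N^2}{16}.$$
Choose $x$ with $|A_x|\geq\alpha^2p^2N/32=16\delta p^2N$. Since
$A_x\subset W_x$, Proposition \ref{model} and Lemma \ref{pigeonhole} give
$q,d\geq1$ with
$$qd,\ 2qd,\ \dots,\ kqd\in A_x-A_x.$$
For $y,y'\in A_x$ we have $x+(y-y')=y+(x-y')\in A+A$. Hence $A+A$ contains
$x+qd,\dots,x+kqd$. These numbers are distinct modulo $N$, because
$kqd\in A_x-A_x$ implies $kqd<N$.
\end{proof}

Although it is not needed for Theorem \ref{hl-theorem}, one can replace
Lemma \ref{pigeonhole} by Green's theorem \cite{Gr}. In the form stated in
\cite[Theorem 1.1]{CLS}, this says that the sum of two subsets of $[K]$ of
density $\beta$ contains a progression of length at least
$\exp(c\beta\sqrt{\log K}-\log\log K)$. Applying it to $B$ and $K+1-B$, we
find that for $\alpha\geq1/\log N$ the proof above yields a progression of
integers in $A+A$ of length at least
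$\exp(c_\theta\alpha^2\sqrt{\log N}-\log\log N)$.


\end{document}
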